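\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\HS}{\mathit{HS}}
\newcommand{\HM}{\mathit{HM}}
\newcommand{\HSf}{\widehat{\mathit{HS}}_{\bullet}}
\newcommand{\HMf}{\widehat{\mathit{HM}}_{\bullet}}
\newcommand{\Pin}{\mathrm{Pin}(2)}
\newcommand{\Rin}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\CPbar}{\overline{\mathbb{C}P}^2}
\newcommand{\BN}{\widetilde{\mathrm{BN}}{}^3}

\begin{document}

\title{A link surgery spectral sequence in $\Pin$-monopole Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the surgery exact triangle in $\Pin$-monopole Floer homology from knots to arbitrary framed links, obtaining a spectral sequence with an explicit first differential. We also give a closed formula for the third map of the triangle in terms of the usual monopole Floer map of the non spin cobordism. As an application we prove Lin's conjecture relating Bar-Natan homology to the $\Pin$-monopole Floer homology of branched double covers.
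\end{abstract}
\maketitle

\section*{Introduction}

This paper extends the surgery exact triangle in $\Pin$-monopole Floer homology from knots to links, and identifies all of its maps. The theory was defined by F.~Lin \cite{L1}, following Manolescu \cite{Man}, in the framework of Kronheimer and Mrowka \cite{KM}. For a closed connected oriented three manifold $Y$ we write $\HS(Y)$ for any one of its three completed groups (\emph{to}, \emph{from} or \emph{bar}), and $\HM(Y)$ for the corresponding usual group. Coefficients lie in the field $\F$ with two elements. The group $\HS(Y)$ is a module over $\Rin=\F[[V]][Q]/(Q^3)$, and there is a Gysin sequence
\[
\cdots\xrightarrow{\ Q\ }\HS(Y)\xrightarrow{\ \iota_*\ }\HM(Y)\xrightarrow{\ \pi_*\ }\HS(Y)\xrightarrow{\ Q\ }\cdots
\]
of $\Rin$-modules, where $V$ acts on $\HM(Y)$ as $U^2$ and $Q$ acts as zero.

Let $Y_1,Y_2,Y_3$ be a surgery triple, with elementary cobordisms $W_i$ from $Y_i$ to $Y_{i+1}$. One of these, say $W_3$, is not spin, and the other two are. Lin \cite[Theorem 1]{L2} constructs an exact triangle
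\begin{equation}\label{triangle}
\cdots\longrightarrow\HS(Y_1)\xrightarrow{\HS(W_1)}\HS(Y_2)\xrightarrow{\HS(W_2)}\HS(Y_3)\xrightarrow{\ F_3\ }\HS(Y_1)\longrightarrow\cdots.
\end{equation}
The map $F_3$ is obtained by inverting a quasi-isomorphism. It differs in general from $\HS(W_3)$, and its geometric meaning is left open in \cite{L2}. The exceptional role of $W_3$ also prevents one from iterating the triangle over the components of a link in the usual way, because the position of the non spin cobordism for one component depends on the surgeries performed on the others.

\medskip

To state our results, let $W$ be a cobordism which is not spin, so that conjugation acts freely on its spin$^c$ structures. A \emph{half} is a set $S$ of representatives for the orbits, and $\HM(W,S)$ denotes the sum of the maps induced by the elements of $S$. For an integer $m$ we put
\[
\HS(\eta^m\mid W)=\pi_*\circ\eta^m\circ\HM(W,S)\circ\iota_*,\qquad\text{where}\quad\eta=\sum_{k\geq0}U^{k(k+1)/2}.
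\]
This map of $\Rin$-modules does not depend on $S$, since $\iota_*$ and $\pi_*$ are unchanged by composition with conjugation. For $m=0$ it is $\HS(W)$. Raising $m$ by two multiplies it by the unit $\sum V^{k(k+1)/2}$.

Let $L\subset Y$ be a framed link with $l$ components. For $v\in\{0,1\}^l$ let $Y_v$ be the result of surgery with slopes $v$ relative to the framing. Each edge $v<w$ of the cube determines a $2$-handle cobordism $W_{vw}$. Our main result requires no hypothesis on $Y$ or $L$.

\begin{thm}\label{main}
There is a unique function $\epsilon:\{0,1\}^l\to\{0,1\}$ which vanishes at the origin and changes value exactly along the edges for which $W_{vw}$ is not spin. There is a spectral sequence of $\Rin$-modules
\[
E^1=\bigoplus_{v\in\{0,1\}^l}\HS(Y_v)\ \Longrightarrow\ \HS(Y),
\]
with $E^{l+1}=E^\infty$, whose differential $d^1$ is the sum over the edges of the maps
\[
d_{vw}=\begin{cases}\HS(W_{vw})&\text{if $W_{vw}$ is spin,}\\ \HS(\eta^{\epsilon(v)-\epsilon(w)}\mid W_{vw})&\text{otherwise.}\end{cases}
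\]
\end{thm}

The next result shows that the maps on the non spin edges are, up to units in $\F[[V]]$, the third maps of the corresponding triangles.

\begin{thm}\label{third}
The third map in \eqref{triangle} is
\[
F_3=\pi_*\circ\eta^{-1}\circ\HM(W_3,S)\circ\iota_*.
\]
\end{thm}

The powers of $\eta$ in Theorem \ref{main} cannot be omitted in general, see Example \ref{unknot}. They can under a homological condition, which holds for instance for every link in a rational homology sphere.

\begin{prop}\label{even}
Suppose that every class in $H^1(Y;\Z)$ takes an even value on $L$. Then there is also a spectral sequence $\bigoplus\HS(Y_v)\Rightarrow\HS(Y)$ of $\Rin$-modules with $d^1=\sum\HS(W_{vw})$.
\end{prop}

\medskip

Link surgery spectral sequences were introduced by Ozsv\'ath and Szab\'o \cite{OS}, and constructed for $\HM$ by Bloom \cite{B1}. The closest predecessor of Theorem \ref{main} is Lin's spectral sequence \cite{L4} for the involutive theory, in which $Q^2=0$ and the difficulty above disappears. Involutive Heegaard Floer counterparts appear in \cite{HL,HHSZ,ATZ}. Lin applies his result to the double cover $\Sigma_2(\mathcal L)$ of $S^3$ branched along a link $\mathcal L$, and conjectures a $\Pin$ version \cite[Conjecture 1]{L4}. This follows from Theorem \ref{main}. Let $\BN(\bar{\mathcal L})$ be the reduced Bar-Natan homology \cite{BN} of the mirror of $\mathcal L$ over $\F[Q]/(Q^3)$, and let $\widetilde{\HS}$ be the homology of the mapping cone of $V$.

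\begin{thm}\label{barnatan}
For every link $\mathcal L\subset S^3$ there are spectral sequences
\[
E^2=\BN(\bar{\mathcal L})\Longrightarrow\widetilde{\HS}(\Sigma_2(\mathcal L)),\qquad
E^2=\BN(\bar{\mathcal L})[[V]]\Longrightarrow\HSf(\Sigma_2(\mathcal L))
\]
of modules over $\F[Q]/(Q^3)$ and $\Rin$ respectively.
\end{thm}

We do not study whether the later pages of these spectral sequences depend on the choices made.

\medskip

The proofs take place in the monopole category of Baldwin and Bloom, described in \cite[Section 1.3]{B2}. A link $L$ of cores in a handlebody $B$ determines a cube of surgered handlebodies. If one ignores conjugation, this cube is isomorphic to $B$. We find that conjugation introduces a single obstruction, proportional to $[L]\in H_1(B;\F)$, and deduce that the cube depends equivariantly only on this class. This reduces links to knots. The same class twists the limit of the spectral sequences of Scaduto \cite{Sc} for instantons and of Qiu and Ye \cite{QY} for integral monopole homology. We cancel it by adding to $L$ a knot which is homologous to $L$ in $Y$ but nullhomologous in every $Y_v$, modulo two. No new analysis is involved: we use the established theory of families of metrics, recalled in Section \ref{overview}, and the proof of the usual exact triangle \cite{KMOS}.

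\section{Overview of the monopole category}\label{overview}

\textbf{Floer complexes.} Let $C(Y)$ be the completed \emph{from} complex of \cite{L1}, summed over all spin$^c$ structures, and write $\jmath x=\bar x$ for conjugation. For $C=C(Y)$, the homology of $C$ is $\HMf(Y)$ and that of the invariant subcomplex $C^\jmath$ is $\HSf(Y)$. The inclusion $(1+\jmath)C\subset C^\jmath$ is a quasi-isomorphism, and the Gysin sequence comes from
\begin{equation}\label{ses}
0\longrightarrow C^\jmath\longrightarrow C\xrightarrow{1+\jmath}(1+\jmath)C\longrightarrow0,
\end{equation}
see \cite[Section 4.3]{L1}. The same holds in the other two versions. All our complexes will be iterated equivariant mapping cones of Floer complexes, so they have Gysin sequences in which the connecting map $Q$ is nilpotent. It follows that \emph{an equivariant quasi-isomorphism restricts to a quasi-isomorphism of invariant subcomplexes}: for its cone, $Q$ is both nilpotent and bijective.

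\medskip

\textbf{Families of metrics.} We use the following construction from \cite[Sections 3 and 4]{L3}. It rests on \cite[Sections 24--26]{KM}, on \cite{L1}, and on Bloom's treatment \cite{B2} of the reducible solutions on cobordisms with several ends. Let $W$ be a connected cobordism with incoming ends $Y_1,\dots,Y_n$, where $n\geq0$, and one outgoing end $Y_0$. Let $P$ be a polytope parametrizing a regular family of metrics and equivariant perturbations, which may be broken along connected separating hypersurfaces. There is an equivariant map
\[
m(W,P):C(Y_1)\otimes\dots\otimes C(Y_n)\to C(Y_0),
\]
which is a sum over the spin$^c$ structures on $W$, such that
\begin{equation}\label{families}
\partial\circ m(W,P)+m(W,P)\circ\partial=\sum_{P'}m(W,P').
\end{equation}
Here $P'$ runs over the facets of $P$. For a product of families on the two sides of a break, $m$ is the composite of the two corresponding maps. Compatible regular families on the facets extend to $P$. All this remains true if $C(Y_0)$ and one of the inputs are replaced by their \emph{to} or \emph{bar} versions. Apart from equivariance, it also holds for perturbations which are not equivariant.

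As in \cite{L3}, these maps are defined on chains which are transverse to the moduli spaces. Given countably many chains, those transverse to all the fibered products formed from them span a subcomplex computing the same groups $\HM$ and $\HS$. We choose chains one after the other, each in general position with respect to the earlier ones, and suppress this from the notation.

We call $N=\#^k(S^1\times S^2)$ a \emph{standard} manifold, and $\natural^k(S^1\times D^3)$ its \emph{filling}. On $N$ we always use positive scalar curvature and small perturbations, so that only the torsion spin$^c$ structure has critical points. The group $\HMf(N)$ is free of rank one over
\[
\Lambda(N)=\Lambda^*H_1(N;\F)[[U]].
\]
It is generated by the relative invariant $\Theta$ of the filling. We shift gradings so that $\Theta$ has degree zero.

\medskip

\textbf{The category.} Fix a closed oriented surface $\Sigma$ of genus $g$. The objects are handlebodies with boundary $\Sigma$, and
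\[
\hom(B_0,B_1)=C(Y(B_0,B_1)),\qquad Y(B_0,B_1)=-B_0\cup_\Sigma B_1.
\]
Given $B_0,\dots,B_n$, take a polygon $\Delta$ with sides $e_0,\dots,e_n$ and truncated corners, and glue $e_i\times B_i$ to $\Delta\times\Sigma$. The result $W(B_0,\dots,B_n)$ is a cobordism from the manifolds $Y(B_{i-1},B_i)$ to $Y(B_0,B_n)$. Each arc joining two non adjacent sides determines a separating hypersurface. Stretching along these gives a family parametrized by the associahedron, which we choose by induction on $n$. By \eqref{families} the resulting equivariant maps $\mu_n$, together with $\mu_1=\partial$, satisfy the $A_\infty$ relations.

We write $\bH(B_0,B_1)$ for the homology of $\hom(B_0,B_1)$, and compose classes from left to right. Composition is bilinear over $\Lambda^*H_1(\Sigma;\F)[[U]]$, as a point or a loop on $\Sigma$ can be moved to any end. Filling the end $Y(B,B)$ of $W(B_0,B,B)$ or $W(B,B,B_1)$ gives a product cobordism. Hence $\Theta\in\bH(B,B)$ is the identity, and $\bH(B,B)$ is the commutative local ring
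\[
\Lambda(B)=\Lambda^*H_1(B;\F)[[U]].
\]

A \emph{twisted complex} $T$ is a finite list of objects with chains $\theta_{ij}\in\hom(B_i,B_j)$, $i<j$, such that $\sum_n\mu_n(\theta,\dots,\theta)=0$. We always require the $\theta_{ij}$ to be invariant. Twisted complexes again form a homologically unital $A_\infty$ category \cite[Section 3]{Se} on which conjugation acts, and we keep the notation $\mu_n$ and $\bH$. (If general position requires it, a repeated twisted complex is replaced by a generic copy.) By the Yoneda lemma, $\phi\in\bH(T,T')$ is an isomorphism if it induces a bijection $\bH(A,T)\to\bH(A,T')$ for each handlebody $A$. We call a class \emph{equivariant} if it is represented by an invariant cycle.

Given a Heegaard splitting $Y=Y(A,B)$, we write $X(T)$ for the complex $\hom(A,T)$, formed in whichever of the three versions is under consideration. Put
\[
\HM(T)=H_*(X(T)),\qquad\HS(T)=H_*(X(T)^\jmath).
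\]
An invariant cycle $r\in\hom(A,A)$ acts on $X(T)$ by $\mu_2(r,\cdot)$. The cycles defined by a punctured $I\times A$ make $\HS(T)$ an $\Rin$-module in this way, and $\HS(B)=\HS(Y)$. An \emph{equivalence} $X(T)\to X(T')$ is an equivariant quasi-isomorphism which commutes with each $\mu_2(r,\cdot)$ up to equivariant homotopy. It induces an isomorphism of $\Rin$-modules $\HS(T)\cong\HS(T')$. By the $A_\infty$ relations, multiplication by an invariant cycle representing an isomorphism is an equivalence.

\medskip

\textbf{Three operations.} On the homology of a complex $C$ with involution, put $D_1[x]=[x+\bar x]$. If $D_1$ vanishes identically, write $x+\bar x=\partial y$ and put $D_2[x]=[y+\bar y]$. If $D_2$ vanishes too, write $y+\bar y=\partial z$ and put $D_3[x]=[z+\bar z]$. These operations are natural and vanish on equivariant classes, and \emph{every class in the image of $D_3$ is equivariant}.

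They are the first three differentials of the spectral sequence of $(C[q],\partial+q(1+\jmath))$. An equivariant pairing of complexes extends to these complexes by the rule $(xq^i)(yq^j)=x\,(\jmath^iy)\,q^{i+j}$. So each $D_i$ satisfies the Leibniz rule whenever it is defined on the three groups involved.

\begin{lemma}\label{standard}
Let $N$ be standard. Then $\HSf(N)$ vanishes in positive degrees, and $\iota_*$ is bijective in degree zero. On $\HMf(N)$ we have $D_1=D_2=0$ and $D_3=\partial/\partial U$. On $\HMf(N\#\mathbb{R}P^3)$ we have $D_1=D_2=0$.
\end{lemma}

\begin{proof}
By the Gysin sequence, $Q$ maps onto the positive degrees. As $Q^3=0$ these vanish, and so $\iota_*$ is injective in degree zero. Since $\iota_*\pi_*\Theta=\Theta+\bar\Theta=0$ we have $\pi_*\Theta=0$, and $\Theta$ is equivariant. The action of a loop is induced by the cobordism obtained from $I\times N$ by surgery on it. Hence all the classes in $\Lambda^*H_1(N;\F)[[U^2]]\Theta$ are equivariant.

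For $S^3$, the classes $1$ and $U$ are the fundamental class and the point class of a critical two-sphere, on which $\jmath$ is the antipodal map. A point, a half equator and a hemisphere show that $D_1U=D_2U=0$ and $D_3U=1$. The formulas for $N$ follow from the Leibniz rule for the action of $C(S^3)$. The same proof applies to $N\#\mathbb{R}P^3$, whose two torsion spin$^c$ structures are self-conjugate and contribute one copy of $\Lambda(N)$ each.
\end{proof}

\section{Cubes of handlebodies}\label{cubes}

\emph{From now on $g$ is even.} A framed link $L=K_1\cup\dots\cup K_l$ in a handlebody $B$ is \emph{primitive} if $B$ is a boundary connected sum of solid tori and the $K_i$ are the cores of distinct summands. Every framed link in $Y$ is primitive in one side of some Heegaard splitting of even genus. We write $[L]$ for the sum of the classes of the components modulo two.

The slopes $\infty,0,1$ of $K_i$ are represented by curves $\gamma_{i,\infty},\gamma_{i,0},\gamma_{i,1}$ on $\Sigma$. Surgery with slopes $v\in\{\infty,0,1\}^l$ gives a handlebody $B_v$ in which the $\gamma_{i,v_i}$ bound discs. Order the slopes by $\infty<0<1$. We recall three facts, familiar from Heegaard multi-diagrams \cite[Section 4]{OS}.
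\begin{enumerate}
\item[(i)] For $v\leq w$ the manifold $Y(B_v,B_w)$ is standard. The module $\bH(B_v,B_w)$ is the quotient of $\Lambda(B_v)$ by the classes of the cores for which $v_i\neq w_i$.
\item[(ii)] Filling this end of $W(A,B_v,B_w)$ gives the $2$-handle cobordism $W_{vw}$.
\item[(iii)] For $v_0\leq\dots\leq v_n$, filling the incoming ends of $W(B_{v_0},\dots,B_{v_n})$ gives the filling of the outgoing end, blown up once for each coordinate which takes all three values.
\end{enumerate}
If there are no blow-ups in (iii), then $\mu_n$ has degree $n-2$ and $\Theta\Theta=\Theta$. In general, all terms of $\mu_n$ have degree congruent to $n$ modulo two.

Consider a single component, and invariant cycles $\theta_{\infty0},\theta_{01}$ representing $\Theta$. Because of the blow-up, $\mu_2(\theta_{\infty0},\theta_{01})=e+\bar e$, where the cycle $e$ is the contribution of a half. This is a boundary by Lemma \ref{standard}, and
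\begin{equation}\label{hbar}
\partial h=\mu_2(\theta_{\infty0},\theta_{01})\quad\Longrightarrow\quad[h+\bar h]=D_2[e]=0.
\end{equation}
The same holds after a cyclic permutation of the slopes.

The next lemma is the usual way of filling hypercubes in Heegaard Floer theory, see \cite{MO}. We write $|v|$ for the sum of the coordinates of a vertex.

\begin{lemma}\label{fill}
Choose for each component two slopes $s_i\leq t_i$, and label the resulting handlebodies by $\{0,1\}^l$. They form a twisted complex in which, for $v<w$, the chain $\theta_{vw}$ has degree $|w|-|v|-1$, and in which the edges represent $\Theta$. Such a structure can be prescribed on two opposite facets.
\end{lemma}

\begin{proof}
We argue by induction on $k=|w|-|v|$. For $k\geq2$ we need an invariant chain bounding $\sum_{n\geq2}\mu_n(\theta,\dots,\theta)$, which is an invariant cycle of degree $k-2$. For $k=2$ its image under $\iota_*$ is $\Theta+\Theta=0$. In all cases the chain exists by Lemma \ref{standard}.
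\end{proof}

We denote by $T_L$ such a cube for the slopes $0$ and $1$. Apply the same argument with an additional direction in which the handlebodies do not change. It shows that any two choices of $T_L$ are related by an equivariant isomorphism.

For a knot $K$, the cube $T_K$ is the cone of $\theta_{01}:B_0\to B_1$. We call $\phi\in\bH(B,T_K)$ \emph{normalized} if its component in $\bH(B,B_0)$ is $\Theta$, and $\psi\in\bH(T_K,B)$ \emph{normalized} if its component in $\bH(B_1,B)$ is $\Theta$. The usual exact triangle takes the following form.

\begin{prop}\label{kmos}
Normalized classes $\phi$ and $\psi$ exist. All of them are isomorphisms, and they satisfy $\phi\psi\equiv\eta$ modulo $[K]$ in $\Lambda(B)$.
\end{prop}

\begin{proof}
We recall the results of \cite[Section 5]{KMOS}, which hold in all three versions. Let $f_i$ be the chain maps of a surgery triple. The composite of two consecutive cobordisms is a blow-up. Take a path of metrics on it, from one broken along the middle three manifold to one broken along the connected sum sphere, which carries positive scalar curvature and a small nondegenerate perturbation. This path defines a nullhomotopy $H_i$ of $f_{i+1}f_i$. Then $(f_i,H_i)$ is a quasi-isomorphism to the cone of $f_{i+1}$, and $H_{i+1}f_i+f_{i+2}H_i$ induces multiplication by $\eta$ \cite[Lemma 5.1, Propositions 5.5 and 5.6]{KMOS}. Other metrics, perturbations and paths give the same maps up to homotopy and continuation, as at the end of \cite[Section 3]{L2}. By \eqref{families} this includes metrics broken along further hypersurfaces.

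We may take $\theta_{\infty0},\theta_{01},\theta_{1\infty}$ to be the cycles defined by the fillings. By (iii), $\mu_2(\theta_{\infty0},\theta_{01})$ is the cycle defined by a blown-up filling with a broken metric. A path from this metric to one broken along the sphere gives a chain $h$ which bounds it. In the same way we obtain $h'$ bounding $\mu_2(\theta_{01},\theta_{1\infty})$. Put
\begin{equation}\label{phipsi}
\phi=(\theta_{\infty0},h),\qquad\psi=(h',\theta_{1\infty}).
\end{equation}
For any $A$, the three maps $\mu_2(\cdot,\theta)$ are the $f_i$, by (ii). The map $\mu_3(\cdot,\theta_{\infty0},\theta_{01})+\mu_2(\cdot,h)$ is the homotopy $H_i$ for a concatenation of two paths, and similarly for $h'$. So $\phi$ is an isomorphism and $\phi\psi=\eta$. By (i), any other normalized class differs from $\phi$ or $\psi$ by a factor in $\Lambda(B)$ congruent to $1$ modulo $[K]$.
\end{proof}

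\medskip

We need a version of this with parameters. If $M\cup L$ is primitive, the handlebodies of $T=T_{M\cup L}$ are labelled by their slopes $v\in\{0,1\}^M$ on $M$. Those with label $v$ form a cube $T^v$ for the link $L\subset B_v$. For two such complexes, let $\hom_M(T,T')$ be the subcomplex of morphisms which do not decrease any coordinate of the label, and let $\bH_M(T,T')$ be its homology. Taking diagonal components defines
\[
\rho:\bH_M(T,T')\to\bigoplus_v\bH(T^v,T'^v),\qquad\phi\mapsto(\phi_v),
\]
which commutes with composition and with the $D_i$. If every $\phi_v$ is an isomorphism, then $\phi$ is invertible in this filtered category. Indeed, by the five lemma it induces a bijection on filtered morphisms out of any labelled handlebody, and the Yoneda lemma applies.

When $L=K$ is a knot, we write $T_{M\cup K}$ as the cone of an invariant cycle $\vartheta\in\hom_M(T_{M,0},T_{M,1})$ between the two facets on which the slope of $K$ is constant.

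\begin{lemma}\label{rigid}
The map $\rho$ is injective on $\bH_M(T_M,T_M)$ and on $\bH_M(T_M,T_{M,1})$. For each $f\in\F[[U]]$ there is a class $f(\bU)\in\bH_M(T_M,T_M)$ which restricts to $f(U)$ at every vertex.
\end{lemma}

\begin{proof}
Filter the components from $v$ to $w$ by $|w|-|v|$. On the first page the differential consists of left and right multiplications by $\Theta$. Each component of $M$ has $(v_i,w_i)$ equal to $(0,0)$, $(1,1)$ or $(0,1)$. By (i) and bilinearity, the first page is therefore the tensor product of a fixed vector space with one copy of
\[
\Lambda^*\F\oplus\Lambda^*\F\longrightarrow\F
\]
for each component of $M$, the arrow being the sum of the augmentations. This arrow is onto, so the second page is concentrated on $v=w$. Hence $\rho$ is an isomorphism onto the cycles of the first page with $v=w$. These include the constant tuples $f(U)$.
\end{proof}

\begin{lemma}\label{filtered}
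Let $M\cup K$ be primitive. There is a cycle $\phi=(\vartheta',h)\in\hom_M(T_M,T_{M\cup K})$ such that $\vartheta'$ is invariant, $h+\bar h$ is a boundary in $\hom_M(T_M,T_{M,1})$, and every $\phi_v$ is normalized. Its class is an isomorphism, and $D_1\phi=0$.
\end{lemma}

\begin{proof}
Lemma \ref{fill}, with slopes $\infty$ and $0$ on $K$, gives an invariant cycle $\vartheta'\in\hom_M(T_M,T_{M,0})$ restricting to $\Theta$ at each vertex. The cycle $\mu_2(\vartheta',\vartheta)$ bounds at each vertex, so by Lemma \ref{rigid} it bounds a chain $h$. The cycle $h+\bar h$ bounds at each vertex by \eqref{hbar}, so it bounds too. Finally $\phi+\bar\phi=h+\bar h$, and each $\phi_v$ is an isomorphism by Proposition \ref{kmos}.
\end{proof}

Adding the components of $L$ one at a time, we obtain for every primitive link $M\cup L$ an isomorphism
\begin{equation}\label{iso}
\phi\in\bH_M(T_M,T_{M\cup L}),\qquad D_1\phi=0,
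\end{equation}
such that the component of each $\phi_v$ at the initial vertex of $T^v_{M\cup L}$ is $\Theta$.

\section{The obstruction to equivariance}\label{obstruction}

In this section we show that $T_L$ depends, up to equivariant isomorphism, only on $[L]$. By \eqref{iso}, the module $\bH(B,T_L)$ is free of rank one over $\Lambda(B)$, and $D_1$ vanishes on it. So there is $a(L)\in\Lambda(B)$ with $D_2\phi=a(L)\phi$. As $D_2$ vanishes on the commutative ring $\Lambda(B)$, the operation $D_2$ is multiplication by $a(L)$ on the whole module.

\begin{prop}\label{linear}
There is $\lambda\in\F[[U]]$, depending only on $g$, such that $a(L)=\lambda[L]$ for every primitive link with one or two components.
\end{prop}

\begin{proof}
We first show that $a(L)$ is independent of all choices. Following \cite[Section 10]{Se}, regard two systems of choices as defining disjoint sets of objects in one category, by extending the families to the mixed tuples. The two copies of $B$ are related by the equivariant isomorphism $\Theta$, which induces the identity of $\Lambda(B)$. The two copies of $T_L$ are equivariantly isomorphic by the remark after Lemma \ref{fill}. The Leibniz rule gives the claim. In particular $a(L)$ is natural under orientation preserving diffeomorphisms of the pair $(B,L)$ which respect the framing.

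Next, give a chain $x\in\hom(B,B_v)$ the parity $\deg x+|v|$. By (iii) this makes $\bH(B,T_L)$ a $\Z/2$-graded module over $\Lambda(B)$. As the ring is local, one of the homogeneous components of $\phi$ is a generator. Since $D_2$ is odd, so is $a(L)$.

Let $x_1,\dots,x_g$ be the classes of the cores, the first $l$ being the components of $L$. Take $j>l$ and $i\neq j$. Sliding a foot of the $j$th handle over the $i$th handle is a diffeomorphism fixing a neighborhood of $L$. It sends $x_j$ to $x_j+x_i$ and fixes the other classes. Write $a(L)=a'+x_ja''$, where $a'$ and $a''$ do not involve $x_j$. Then $x_ia''=0$ for all $i\neq j$, so $x_ja''$ is a multiple of $x_1\cdots x_g$. It vanishes because $g$ is even and $a(L)$ is odd. Thus $a(L)$ involves only $x_1,\dots,x_l$, and as $l\leq2$ we get $a(L)=\sum\lambda_ix_i$ with $\lambda_i\in\F[[U]]$.

Twisting along a meridian disc changes the framing of a core by one. So all primitive framed knots in handlebodies of genus $g$ are diffeomorphic, and the case $l=1$ follows.

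For $l=2$, let $B'$ be obtained from $B$ by $0$-surgery on $K_2$. The corresponding facet $T'$ of $T_L$ is a cube for $K_1\subset B'$. Choose a normalized $\phi'\in\bH(B',T')$. The projection $\hom(B,T_L)\to\hom(B,T')$ is an equivariant chain map. It sends $\phi$ to $y\phi'$ for some $y\in\bH(B,B')=\Lambda(B)/(x_2)$, and the component at the initial vertex shows that $y$ is a unit. Since $D_2y=0$,
\[
a(L)\,y\phi'=D_2(y\phi')=\lambda x_1\,y\phi'.
\]
Hence $\lambda_1=\lambda$, and by symmetry $\lambda_2=\lambda$.
\end{proof}

The identity $D_3U=1$ implies that there are no further obstructions.

\begin{prop}\label{lift}
Let $M\cup L$ and $M\cup L'$ be primitive links in $B$. Suppose that each of $L$ and $L'$ has one or two components, and that $[L]=[L']$ in $H_1(B\setminus M;\F)$. Put $T=T_{M\cup L}$ and $T'=T_{M\cup L'}$. Then $D_1$ and $D_2$ vanish on $\bH_M(T,T')$ and on each $\bH(T^v,T'^v)$. For every isomorphism $\omega\in\bH_M(T,T')$, the class
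\[
\chi=\omega+\bU\,D_3\omega
\]
is an equivariant isomorphism. Here $\bU\in\bH_{M\cup L}(T,T)$ is the class of Lemma \ref{rigid}.
\end{prop}

\begin{proof}
Let $\phi$ and $\phi'$ be the isomorphisms \eqref{iso} for the two links. They identify $\bH_M(T,T')$ with $\bH_M(T_M,T_M)$. So this group contains isomorphisms, and $\rho$ is injective on it. Let $y\in\bH(T^v,T'^v)$. We have $\phi_vD_1y=D_1(\phi_vy)=0$, so $D_1y=0$. Similarly
\[
a(L')\phi_vy=D_2(\phi_vy)=a(L)\phi_vy+\phi_vD_2y,
\]
where the two obstructions are computed in $B_v$. They agree by Proposition \ref{linear}, so $D_2y=0$. The injectivity of $\rho$ completes the proof of the first assertion.

Lemmas \ref{standard} and \ref{rigid} show that $D_1=D_2=0$ on $\bH_{M\cup L}(T,T)$, and that $D_3\bU=1$. Therefore $\chi=D_3(\bU\omega)$, and $\chi$ is equivariant.

At a vertex we have $\chi_v=(1+\bU_vc)\,\omega_v$ for some $c$ in the local ring $\bH(T^v,T^v)\cong\Lambda(B_v)$. It remains to see that $\bU_v$ is not a unit. Let $B'$ be the initial handlebody of $T^v$. The projection $\bH(B_v,T^v)\to\bH(B_v,B')$ is onto, since it sends $\phi_v$ to $\Theta$. It carries right multiplication by $\bU_v$ to multiplication by $U$, which is not onto.
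\end{proof}

\begin{cor}\label{slide}
If two nonempty primitive links $L,L'$ have the same class in $H_1(B;\F)$, then there is an equivariant isomorphism $T_L\to T_{L'}$.
\end{cor}

\begin{proof}
Two components lie in a genus two summand of $B$, which contains a core in the sum of their classes. By Proposition \ref{lift} we can replace them by this core, or conversely. Repeating this reduces both links to knots, and one more application compares the two knots.
\end{proof}

We also need to know the effect of a change of framing more precisely. We write $K^+$ for the knot $K$ with its framing raised by one.

\begin{lemma}\label{framing}
Let $\phi$ and $\phi^+$ be given by Lemma \ref{filtered} for $M\cup K$ and $M\cup K^+$. There is an equivariant isomorphism $\chi\in\bH_M(T_{M\cup K^+},T_{M\cup K})$ such that $\phi^+_v\chi_v\equiv\eta\,\phi_v$ modulo $[K]$ for every $v$.
\end{lemma}

\begin{proof}
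Apply Proposition \ref{lift} to $\omega=(\phi^+)^{-1}\eta(\bU)\phi$. The claim concerns one vertex at a time, so we drop $v$ from the notation. Now $T_{K^+}$ is the cone of $B_1\to B_2$, where $B_2$ has slope two. By Proposition \ref{kmos} the class $\psi=(\phi^+)^{-1}\eta$ is normalized. We have $\omega=\psi\phi$, and we write $D_3\omega=\psi c\phi$ with $c\in\Lambda(B)$. Then
\[
\phi^+\chi=\eta\phi+(\phi^+\bU\psi)\,c\,\phi,
\]
so it suffices to show that $[K]$ divides $c$.

Taking the component from $B_2$ to $B_0$ is an equivariant chain map $\hom(T_{K^+},T_K)\to\hom(B_2,B_0)$. The manifold $Y(B_2,B_0)$ is the sum of a standard one and $\mathbb{R}P^3$, so $D_3$ is defined on the target. The image of $\omega$ is the equivariant class $\Theta\Theta$. Hence the image $\Theta c\,\Theta$ of $D_3\omega$ is zero. Consider the usual exact triangle
\[
\cdots\to\bH(B_2,B)\xrightarrow{\ \cdot\Theta\ }\bH(B_2,B_0)\to\bH(B_2,B_1)\to\cdots.
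\]
Its terms are free over $\F[[U]]$, of ranks $2^{g-1}$, $2^g$ and $2^{g-1}$, so the labelled map is injective. Thus $\Theta c=0$ in $\bH(B_2,B)=\Lambda(B)/([K])$.
\end{proof}

\section{The exact triangle}\label{exact}

We now fix a splitting $Y=Y(A,B)$, and begin by explaining how to separate the operations according to spin$^c$ structures.

Let $M\subset B$ be a primitive link, possibly empty, with exterior $Z\subset Y$. For a simple closed curve $\gamma\subset\Sigma$, let $W_\gamma$ be obtained from $I\times Z$ by attaching a $2$-handle along $\gamma$ with the surface framing. Consider an operation, or a composite of operations, with one input in some $X(B_v)$, $v\in\{0,1\}^M$, and output in $X(B')$, where $\gamma$ bounds a disc in $B'$. In the polygon, draw an arc from that input to the side of $B'$, parallel to the sides labelled by $A$. A collar of $Z$, the annulus swept out by $\gamma$ along the arc, and the disc together span a copy of $W_\gamma$. A possibly broken solution determines a spin$^c$ structure on the glued cobordism, hence on $W_\gamma$. A superscript $S$ indicates that we count only the solutions for which this structure lies in the set $S$.

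The structure on $W_\gamma$ is locally constant on the compactified moduli spaces, and it has three further properties.
\begin{itemize}
\item It does not depend on the pieces of a composite which do not involve $A$, since the arc misses them.
\item It is unchanged if we precede the operation by one whose other inputs lie in $\hom(A,A)$ or in groups $\hom(B_u,B_v)$ with $u\leq v$. Indeed, once these ends are filled, the new piece contains $I\times Z$.
\item It is unchanged if we follow the operation by one whose other inputs lie in $\hom(A,A)$ or in groups $\hom(B',B'')$, where $Y(B',B'')$ is standard and $\gamma$ bounds on both sides. Indeed, the two discs differ by a sphere in $Y(B',B'')$, on which $c_1$ vanishes.
\end{itemize}
Consequently all the $A_\infty$ relations used below hold with superscripts.

We say that a framed knot $K\subset Z$ is \emph{good} in $Z$ if no spin structure on $Z$ extends over the $2$-handle attached along $K$ with slope $1$. If $[K]=0$ in $H_1(Z;\F)$, all the spin structures agree near $K$, so exactly one of $K$ and $K^+$ is good. For $M=\emptyset$ the next result is a form of Lin's triangle, and its proof uses his device of making conjugate choices for conjugate spin$^c$ structures.

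\begin{prop}\label{remove}
Let $M\cup K$ be primitive, with $K$ good in $Z$. Let $\phi=(\vartheta',h)$ be as in Lemma \ref{filtered}, let $\gamma$ be the curve of slope $1$ for $K$, and let $S$ be a half for $W_\gamma$. Then
\[
\Phi(x)=\mu_2(x,\phi)+\mu_2^S(x,h+\bar h)
\]
is an equivalence $X(T_M)\to X(T_{M\cup K})$ which respects the filtration by $\{0,1\}^M$. On $\HM$ it induces multiplication by $\phi$, and the map on $\HS$ does not depend on $S$.
\end{prop}

\begin{proof}
Both terms are chain maps. The second is nullhomotopic, as $h+\bar h$ is a boundary, so $\Phi$ induces the isomorphism $x\mapsto x\phi$ on $\HM$. Since $\phi+\bar\phi=h+\bar h$,
\[
\Phi+\jmath\Phi\jmath=\mu_2(\cdot,h+\bar h)+\mu_2^S(\cdot,h+\bar h)+\mu_2^{\bar S}(\cdot,h+\bar h)=0.
\]
For an invariant cycle $r\in\hom(A,A)$, the same computation shows that $\mu_3(r,\cdot,\phi)+\mu_3^S(r,\cdot,h+\bar h)$ is equivariant. It is a homotopy between the two composites of $\Phi$ and $\mu_2(r,\cdot)$.

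Replacing $S$ by another half $S'$ adds $f+\jmath f\jmath$ to $\Phi$, where $f=\mu_2^{S\setminus S'}(\cdot,h+\bar h)$. This induces $\pi_*f_*\iota_*$ on $\HS$, and $f_*=0$.
\end{proof}

\begin{lemma}\label{transfer}
In Proposition \ref{remove}, suppose that $M$ is empty. Let $T'$ be a cube, possibly of dimension zero, and let $b\in\hom(T_K,T')$ be an invariant cycle. Let $\gamma'$ be a curve which bounds a disc in every handlebody of $T'$. Suppose that $W_{\gamma'}$ is not spin, and let $S'$ be a half for it. Then $x\mapsto\mu_2(\Phi(x),b)$ induces on $\HS$ the map
\[
\pi_*\circ\mu_2^{S'}(\cdot,\phi b)_*\circ\iota_*.
\]
\end{lemma}

\begin{proof}
Call this composite $f$. It is the sum of the chain map $f^{S'}$ and its conjugate, so it induces $\pi_*f^{S'}_*\iota_*$. Choose $k\in\hom(B,B_1)$ with $\partial k=h+\bar h$. Then
\[
\mu_3^{S'}(\cdot,\phi,b)+\big(\mu_2(\mu_2^S(\cdot,k),b)\big)^{S'}
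\]
is a homotopy from $f^{S'}$ to $\mu_2^{S'}(\cdot,\mu_2(\phi,b))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Put $Y=Y_3$, and let $K\subset Y$ be the framed knot whose surgeries with slopes $0$ and $1$ are $Y_1$ and $Y_2$. Choose a splitting in which $K$ is primitive. Then $X(T_K)$ is the cone of the chain map of $W_1$. Let $p:X(T_K)\to X(B_0)$ be the projection.

As $W_3$ is not spin, no spin structure on $Y$ extends over the handle of slope $0$, or equivalently over that of slope $2$. So $K^+$ is good. Moreover all spin structures agree near $K$, so $[K]$ vanishes in $H_1(Y;\F)$ and acts trivially on $\HM(Y)$. Let $\Phi^+$ be the equivalence of Proposition \ref{remove} for $K^+$, and let $\chi$ be an invariant cycle as in Lemma \ref{framing}. Then
\[
\Xi=\mu_2(\Phi^+(\cdot),\chi):X(B)\to X(T_K)
\]
is an equivalence which induces $x\mapsto\eta x\phi$ on $\HM$. Apply Lemma \ref{transfer} to $K^+$, taking for $b$ the $B_0$ component of $\chi$ and for $\gamma'$ the curve of slope $0$. As $\phi^+b=\eta\Theta$, we find that on $\HS$
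\begin{equation}\label{pXi}
p\circ\Xi=\pi_*\circ\eta\circ\HM(W_3,S)\circ\iota_*.
\end{equation}

In \cite[Section 3]{L2} the third map is defined as $p\circ\delta^{-1}$. Here $\delta:X(T_K)\to X(B)$ consists of the chain map of $W_2$ and an equivariant nullhomotopy. The latter is defined by the path of metrics recalled in the proof of Proposition \ref{kmos}. The sphere carries one perturbation for the spin$^c$ structures in a half $S'$ for the reverse of $W_3$, and the conjugate perturbation for the others. Since $F_3$ is independent of the metrics, we may use those of \eqref{phipsi}, and then
\[
\delta(y)=\mu_2(y,\psi)+\mu_2^{S'}(p(y),h'+\bar h').
\]
By \eqref{hbar} this induces multiplication by $\psi$ on $\HM$. So the equivariant map $\alpha=\delta\circ\Xi$ induces $\eta\phi\psi=\eta^2$ on $\HM(Y)$. Hence it is invertible on $\HS(Y)$, and $\iota_*\circ\alpha^{-1}=\eta^{-2}\circ\iota_*$. Together with \eqref{pXi} this gives
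\[
F_3=p\circ\Xi\circ\alpha^{-1}=\pi_*\circ\eta^{-1}\circ\HM(W_3,S)\circ\iota_*.\qedhere
\]
\end{proof}

\begin{example}\label{unknot}
For the triple $S^3$, $S^1\times S^2$, $S^3$, the cobordism $W_3$ is a twice punctured $\CPbar$, and $\HM(W_3,S)=\eta$. Theorem \ref{third} gives $F_3=\pi_*\iota_*=0$, in agreement with \cite[Section 5]{L2}. On the other hand $\HS(W_3)=\pi_*\eta\,\iota_*$ is $Q^2$ times a unit. This cobordism is the only edge of the cube of $S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$. In the \emph{from} version the homology of the cone of $\HS(W_3)$ has rank $4$ over $\F[[V]]$, while $\HSf(S^1\times S^2)$ has rank $6$. So Proposition \ref{even} is false without its hypothesis.
\end{example}

\section{The spectral sequence}\label{spectral}

We first find the auxiliary knot mentioned in the Introduction. For an edge $v<w$ in the $i$th direction, let $Z_{vw}$ be the manifold with torus boundary whose fillings along $\gamma_{i,0}$ and $\gamma_{i,1}$ are $Y_v$ and $Y_w$. The cobordism $W_{vw}$ is spin exactly when some spin structure on $Z_{vw}$ extends over both fillings.

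\begin{lemma}\label{auxiliary}
There is a knot $J\subset Y\setminus L$ with the following properties, for any framing of $J$.
\begin{enumerate}
\item[(a)] $[J]=[L]$ in $H_1(Y;\F)$, and $[J]=0$ in $H_1(Y_v;\F)$ for every $v$.
\item[(b)] If $W_{vw}$ is spin, then $[J]=0$ in $H_1(Z_{vw};\F)$.
\item[(c)] If $W_{vw}$ is not spin, then $J$ is good in exactly one of $Y_v$ and $Y_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the exterior of $L$. For $\alpha\in H^1(Z;\F)$ put
\[
\kappa(\alpha)=\sum_{i=1}^l\alpha(\gamma_{i,0})\,\alpha(\gamma_{i,1}).
\]
This quadratic function is linear, because
\[
\kappa(\alpha+\beta)+\kappa(\alpha)+\kappa(\beta)=\langle\alpha\cup\beta,[\partial Z]\rangle=0.
\]
Choose $J$ so that $\alpha(J)=\kappa(\alpha)$ for all $\alpha$. If $\alpha$ extends over the filling of the $i$th torus with slope $0$ or $1$, the $i$th term of $\kappa(\alpha)$ vanishes. If it extends over the filling with slope $\infty$, that term is $\alpha(K_i)$. This proves (a), and shows that $\alpha(J)=\alpha(\gamma_{i,0})\alpha(\gamma_{i,1})$ for $\alpha\in H^1(Z_{vw};\F)$.

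Suppose that a spin structure $\sigma$ on $Z_{vw}$ extends over both fillings. If $\alpha(J)=1$, then $\sigma+\alpha$ extends over neither. It thus restricts to the nonbounding spin structure on the torus $\partial Z_{vw}$, which is absurd. This proves (b).

In case (c), take spin structures on $Y_v$ and on $Y_w$. Neither extends over the other filling, so their difference on $Z_{vw}$ is nonzero on both $\gamma_{i,0}$ and $\gamma_{i,1}$, hence on $J$. Exactly one of them extends over the handle along $J$, and (c) follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Frame $J$ so that it is good at the origin of the cube. Put $\epsilon(v)=0$ if $J$ is good in $Y_v$, and $\epsilon(v)=1$ if $J^+$ is. By Lemma \ref{auxiliary} this function has the stated property, which clearly determines it.

Choose a splitting of even genus in which $L\cup J$ is primitive, and put $T=T_{L\cup J}$. Filter $X(T)^\jmath$ by $|v|$, where $v$ records the slopes on $L$ only. The action of $\Rin$ preserves the filtration, so we obtain a spectral sequence of $\Rin$-modules
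\[
E^1=\bigoplus_v\HS(T^v)\Longrightarrow\HS(T)
\]
with $E^{l+1}=E^\infty$. Along an edge, $d^1$ is multiplication by the invariant cycle $\vartheta_{vw}\in\hom(T^v,T^w)$ formed by the structure chains of $T$.

\smallskip
\emph{The limit.} Let $K\subset B$ be a primitive knot in the class $[L]+[J]$. It vanishes in $H_1(Y;\F)$, so we can give it a good framing. Proposition \ref{remove} and Corollary \ref{slide} give equivalences
\begin{equation}\label{limit}
X(B)\to X(T_K)\to X(T),
\end{equation}
and so $\HS(T)\cong\HS(Y)$.

\smallskip
\emph{The vertices.} Apply Lemmas \ref{filtered} and \ref{framing} with $M=L$ to the knot $J$, and fix the resulting cycles $\phi$, $\phi^+$ and $\chi$, the last of them invariant. Define an equivalence $\Xi_v:X(B_v)\to X(T^v)$ by
\[
\Xi_v=\Phi_v\quad\text{if }\epsilon(v)=0,\qquad\Xi_v=\mu_2(\Phi^+_v(\cdot),\chi_v)\quad\text{if }\epsilon(v)=1,
\]
where $\Phi_v$ and $\Phi_v^+$ are obtained from $\phi_v$ and $\phi_v^+$ by Proposition \ref{remove}. This identifies $\HS(T^v)$ with $\HS(Y_v)$, independently of the halves used. As $[J]$ acts trivially on $\HM(Y_v)$, we have
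\begin{equation}\label{vertex}
\Xi_v(x)=\eta^{\epsilon(v)}x\,\phi_v\qquad\text{for }x\in\HM(Y_v).
\end{equation}

\smallskip
\emph{The spin edges.} Suppose that the edge is in the $i$th direction, and restrict $\phi$, $\phi^+$ and $\chi$ to it. By Lemma \ref{auxiliary}(b), one of $J$ and $J^+$ is good in $Z_{vw}$, and the same one is good in $Y_v$ and $Y_w$. Apply Proposition \ref{remove} to it with $M=K_i$, and compose with $\chi$ in the case of $J^+$. The result is a filtered equivariant chain map from the cone of the map of $W_{vw}$ to the cone of multiplication by $\vartheta_{vw}$. Its diagonal entries are $\Xi_v$ and $\Xi_w$, for suitable halves. Hence $d_{vw}=\HS(W_{vw})$.

\smallskip
\emph{The other edges.} Let $S$ be a half for $W_{vw}$. Apply Lemma \ref{transfer} in $Y_v$, with $T'=T^w$ and $\gamma'=\gamma_{i,1}$. We take $b=\vartheta_{vw}$ if $\epsilon(v)=0$, and $b=\mu_2(\chi_v,\vartheta_{vw})$ otherwise. It follows that $\Xi_w\circ d_{vw}=\pi_*\circ f\circ\iota_*$, where
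\[
f(x)=\mu_2^S(\eta^{\epsilon(v)}x,\ \phi_v\vartheta_{vw})\qquad\text{for }x\in\HM(Y_v).
\]
The equation $\partial\phi=0$ implies that $\phi_v\vartheta_{vw}=\Theta\phi_w$ in $\bH(B_v,T^w)$. Using (ii) and \eqref{vertex} we get
\[
f(x)=\big(\eta^{\epsilon(v)}\HM(W_{vw},S)(x)\big)\,\phi_w=\Xi_w\big(\eta^{\epsilon(v)-\epsilon(w)}\HM(W_{vw},S)(x)\big).
\]
Since $\Xi_w$ commutes with $\pi_*$, we conclude that $d_{vw}=\HS(\eta^{\epsilon(v)-\epsilon(w)}\mid W_{vw})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{even}]
This time we filter $X(T_L)^\jmath$. By (ii) the first page and its differential are as stated. By Corollary \ref{slide} the limit is $\HS(T_K)$, where $K$ is a primitive knot in the class $[L]$.

Two spin structures inducing the same spin$^c$ structure on $Y$ differ by the reduction of an integral class, so they agree near $K$. We can therefore split $X(B)=X_1\oplus X_2$ equivariantly along spin$^c$ structures, so that no structure occurring in $X_s$ has a self-conjugate extension over the handle of slope $s$. The proof of Proposition \ref{remove} defines $\Phi$ on $X_1$ and $\Phi^+$ on $X_2$. By hypothesis $[K]$ acts trivially on $\HM(Y)$. So the sum of $\Phi$ and $\mu_2(\Phi^+(\cdot),\chi)$ induces $x\mapsto x\phi$ on the first summand of $\HM(Y)$, and $x\mapsto\eta x\phi$ on the second. It is thus an equivalence $X(B)\to X(T_K)$.
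\end{proof}

\section{Branched double covers}\label{branched}

Fix a diagram of $\mathcal L$ with a basepoint $z_0$. The arcs at the crossings lift to a framed link $L\subset\Sigma_2(\mathcal L)$. Its surgeries $Y_v$ are the branched double covers of the complete resolutions, indexed as in the Khovanov complex of $\bar{\mathcal L}$ \cite{OS,B1}.

Over $\Rin$, the reduced Bar-Natan complex assigns to a resolution the algebra with one generator $\xi_c$ for each circle $c$. The relations are $\xi_c^2=Q\xi_c$, and $\xi_c=0$ for the marked circle. A merge identifies two generators. When $c$ splits into $c'$ and $c''$, one substitutes $\xi_{c'}$ for $\xi_c$ and multiplies by $\xi_{c'}+\xi_{c''}+Q$. Lin points out in \cite{L4} that his computation in the involutive case carries over to give the next lemma. We include a proof.

\begin{lemma}\label{firstpage}
All the cobordisms $W_{vw}$ are spin, and $\bigoplus\HSf(Y_v)$ with the differential $\sum\HSf(W_{vw})$ is the reduced Bar-Natan complex of $\bar{\mathcal L}$ over $\Rin$.
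\end{lemma}

\begin{proof}
The cobordism between the extreme vertices is the double cover of $I\times S^3$ branched along a separating surface in $I\times S^2$. This surface is the regular zero set of a complex function $f$ on $I\times S^3$, so the cover is the regular level set $t^2=f$ in $I\times S^3\times\mathbb{C}$, and is spin. Hence the exterior of $L$ has a spin structure $\sigma$ which extends over every $W_{vw}$.

For a point $z$ of the diagram away from the crossings, an arc from $z$ to $z_0$ above the plane lifts to a loop. Perform surgery on this loop in $I\times Y_v$, with the framing over which $\sigma$ does not extend, and let $\xi_z$ be the induced endomorphism of $\HSf(Y_v)$. It lifts the action of the loop on $\HMf(Y_v)$. Homotopic loops in a four manifold are isotopic. So the $\xi_z$ commute with each other and with the edge maps, and on $Y_v$ the map $\xi_z=\xi_c$ depends only on the circle $c$ containing $z$.

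For the marked circle the loop is nullhomotopic, and the surgery is a connected sum with $\mathbb{C}P^2\#\CPbar$. This manifold is not spin and all its maps on $\HMf(S^3)$ vanish, so $\xi_c=0$. Next, a neighborhood of a loop remains spin after surgery on two parallel copies of it with the same framing. So the second surgery is a connected sum with $S^2\times S^2$, which acts as $Q$ \cite[Section 2]{L2}. Thus $\xi_c^2=Q\xi_c$.

The manifold $Y_v$ is standard, and the loops of the unmarked circles form a basis of its first homology. Let $\theta\in\HSf(Y_v)$ be the lift of $\Theta$, and let $\xi_I$ run over the squarefree monomials. The image of $\iota_*$ lies in the kernel of $D_3$, so by Lemma \ref{standard} it is spanned over $\F[[V]]$ by the $\iota_*(\xi_I\theta)$. Hence the $\xi_I\theta$ generate $\HSf(Y_v)$. The classes $Q^2\xi_I\theta=\pi_*(U\iota_*\xi_I\theta)$ are independent over $\F[[V]]$, because $\ker\pi_*=\operatorname{im}\iota_*$. So the $\xi_I\theta$ form a basis over $\Rin$.

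It remains to compute the edge maps on $\theta$. On $\HMf$, a merge sends $\Theta$ to $\Theta$, and a split sends it to its product with the sum of the loops of $c'$ and $c''$ \cite{OS,B1}. For degree reasons a merge then sends $\theta$ to $\theta$, and a split sends it to $(\xi_{c'}+\xi_{c''}+sQ)\theta$ for some $s\in\F$. The operator $\xi_{c'}+\xi_{c''}$ vanishes before the split, so it kills this class. Thus $(1+s)Q(\xi_{c'}+\xi_{c''})\theta=0$, and $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{barnatan}]
The second spectral sequence is that of Theorem \ref{main}, by Lemma \ref{firstpage}. For the first, recall that $V$ is invertible in the \emph{bar} version, so that $\widetilde{\HS}$ can be computed from the \emph{from} complex. With $T$ as in the proof of Theorem \ref{main}, form the cone of $\mu_2(r,\cdot)$ on $X(T)$, where the invariant cycle $r$ represents $V$. Filter its invariant subcomplex by $|v|$. The sequence \eqref{ses} and the quasi-isomorphism $(1+\jmath)C\subset C^\jmath$ are compatible with this filtration, so $Q$ acts on the spectral sequence.

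The equivalences \eqref{limit} induce equivariant quasi-isomorphisms of the cones. Hence the limit is $\widetilde{\HS}(\Sigma_2(\mathcal L))$, with its action of $Q$. As $V$ is injective on each $\HSf(Y_v)$, the first page with its differential is the complex of Lemma \ref{firstpage} reduced modulo $V$. Its homology is $\BN(\bar{\mathcal L})$.
\end{proof}

\end{document}
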